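\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ent{\operatorname{Ent}}
\def\Inf{\operatorname{Inf}}
\def\Id{\mathrm{Id}}
\def\E{\mathbf E}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\fA{\mathfrak A}
\def\bS{\mathbf S}
\def\bF{\mathbf F}
\def\bW{\mathbf W}
\def\eps{\varepsilon}
\def\ph{\varphi}

\begin{document}

\title{Large deviations and free entropy for many random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a full large deviation principle for the rotation invariant trace
polynomials of $D$ independent $N\times N$ GUE matrices, as $N$ and $D$ tend
to infinity at arbitrary rates. The rate function is given by a
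Fuglede--Kadison determinant. Consequently, under a norm cutoff, the free
energy per matrix converges for every potential built from these invariants,
with no convexity or smallness assumption. In this limit the upper and lower
microstates free entropies and the non-microstates free entropy lead to the
same functional. Moreover, one matrix model attains the optimal entropy,
Fisher information and transportation cost together, and free logarithmic
Sobolev and transportation cost inequalities follow.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu \cite{V1} proposed that free entropy is the scaling limit of the
classical entropy of random matrices. For one variable this is made precise
by the large deviation theorem of Ben Arous and Guionnet \cite{BG}. Biane
\cite{Bi} used such a limit to prove a free logarithmic Sobolev inequality
(LSI). Hiai, Petz and Ueda \cite{HPU} obtained in the same way the free
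transportation cost inequality (TCI) of Biane and Voiculescu \cite{BV}, as
well as both inequalities on the circle. Their method rests on a large
deviation principle with an explicit rate function, and on matrix models
whose entropy and Fisher information converge to the free quantities.

For several variables a free TCI is known \cite{HU}, but these two
ingredients are missing. It is open whether the limsup in the microstates
free entropy $\chi$ \cite{V2} may be replaced by a liminf, which is
essentially the question whether a tuple of GUE matrices satisfies a full
large deviation principle. The free energy is known to converge for special
classes of potentials, such as small ones \cite{GM1}, convex ones
\cite{Da,J1} and those reducible to spherical integrals \cite{Gu}; see also
\cite{GM2}. Biane, Capitaine and Guionnet \cite{BCG} proved that $\chi$ is at
most the non-microstates entropy $\chi^*$ of \cite{V5}. The inequality can be
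strict even when both sides are finite \cite{OA,J3}. Furthermore, entropy and
Wasserstein distance need not be attained by a common matrix model
\cite[\S4.4]{J2}.

We show that the one-variable picture is restored when the number of matrices
is large. We observe a tuple $X=(X_1,\dots,X_D)$ of self-adjoint $N\times N$
matrices through all its normalized $\mathrm O(D)$-invariant trace
polynomials, for example
$$
\frac1{D^2}\sum_{i,j}\tr(X_iX_jX_iX_j),\qquad
\frac1{D^3}\sum_{i,j,k}\tr(X_iX_jX_k)\tr(X_kX_jX_i),
$$
and we impose the invariant cutoff $\|D^{-1}\sum_iX_i^2\|\le R$. The limits of
these data form a compact space $\cT$. To each $t\in\cT$ we attach a positive
functional $\ph_t$ and a tracial state $\psi_t$ on one fixed $C^*$-algebra.
Let $\rho_t$ be the density of the absolutely continuous part of $\ph_t$ with
respect to $\psi_t$.

Our first main result (Theorem \ref{T-LDP}) is that the invariants of $D$
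independent GUE matrices satisfy the large deviation principle at speed
$DN^2$ with rate function
$$
I(t)=\tfrac12\bigl(\ph_t(1)-1-\psi_t(\log\rho_t)\bigr).
$$
No relation between $N$ and $D$ is required. In particular one may let
$N\to\infty$ first, as in free probability. Hence the free energy per matrix
converges for every continuous potential on $\cT$.

The second (Theorem \ref{T-unif}) compares the free entropies. Maximize any
one of $\chi/D$, its liminf version, or $\chi^*/D$ over the $D$-tuples whose
invariants are near $t$. The three maxima have the same limit
$$
\tfrac12\log(2\pi e)+\tfrac12\psi_t(\log\rho_t).
$$

Both rest on a third result (Theorem \ref{T-scal}), which extends the scaling
limit formulas of \cite[\S6.4]{HPU} to this setting. Among the matrix models
of $t$, the least normalized relative entropy, Fisher information and squared
distance to the GUE are
$$
I(t),\qquad \psi_t(\rho_t^{-1}),\qquad \ph_t(1)+1-2\psi_t(\rho_t^{1/2}),
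$$
and a single Gaussian model attains all three. The free LSI and TCI are
deduced in \S6.

These results concern the leading order in $D$ and the invariant observables.
We do not settle the large deviation problem for a fixed number of matrices.

The closest precedent for our formula is Austin's noncommutative Szeg\H o
theorem \cite[Theorem C]{Au}. It expresses the volume of the vectors of a
given type, in a \emph{given} sequence of representations, by the determinant
of an absolutely continuous part. Here the representation is built from the
matrices being counted, so it changes when they change. For the upper bound
on probabilities we freeze it by sampling. This follows the idea behind the
large deviations of dense graphs \cite{CV} and nonlinear large deviations
\cite{CD,El}. That hidden data of size $N^2$ are negligible against $DN^2$ is
also used in \cite{OA,J3}. The main new step is in the lower bound.
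Proposition \ref{P-repl} replaces the absolutely continuous part of an
arbitrary tuple by Gaussian noise while almost preserving every invariant,
and it works at all sizes at once.

Related limit objects appear in \cite{BS,RS}. In physics, free Gaussian
variational approximations were proposed in \cite{EL}, and formal large $D$
expansions with an enhanced scaling of the couplings were studied in
\cite{Fe}.

The definitions are in \S1. The two halves of the scaling limit theorem
occupy \S2 and \S3, and its consequences \S\S4--6. Examples and remarks are in
\S7, and a routine Gaussian estimate is proved in the Appendix.

\section{Preliminaries}

\subsection{Notation}
Let $\tr$ be the normalized trace on $M_N$, with inner product
$\langle A,B\rangle=\tr(A^*B)$ and norm $\|\cdot\|_2$. The operator norm is
$\|\cdot\|$. The self-adjoint matrices form a Euclidean space $H_N$ of
dimension $N^2$. An operator on $M_N$ is \emph{real} if it preserves $H_N$.
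The symbol $\Tr$ is reserved for the trace of operators acting on $M_N$. We
put $\nu=N^{-2}$, so that $\nu\Tr$ is a state. An orthonormal basis
$(e_\alpha)$ of $H_N$ satisfies
\begin{equation}\label{E-glue}
\nu\sum_\alpha\tr(e_\alpha Ae_\alpha B)=\tr A\,\tr B,\qquad
\nu\sum_\alpha\tr(Ae_\alpha)\tr(e_\alpha B)=\nu\tr(AB).
\end{equation}

A \emph{covariance} is a positive operator $C$ on $H_N$. We write it as a
finite sum $C=\sum_aA_a\otimes A_a$ with $A_a\in H_N$, where
$(A\otimes A)\xi=\langle A,\xi\rangle A$, and set $Q(C)=\sum_aA_a^2$. Thus
$\Tr C=\tr Q(C)$ and $Q(\nu\Id)=1$. For $X\in H_N^D$ let
$$
C_X=\frac1D\sum_{i=1}^DX_i\otimes X_i .
$$
Every covariance is of this form for some $D$. We fix $R>1$, call $C$
\emph{admissible} if $\|Q(C)\|\le R$, and let $\Omega_{N,D}$ be the set of
$X\in H_N^D$ with $C_X$ admissible. A GUE matrix is a centered Gaussian
vector in $H_N$ with covariance $\nu\Id$. We write $G$ for a $D$-tuple of
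independent GUE matrices and $\gamma$ for its law.

\subsection{Invariant distributions}
A \emph{closed diagram} $\pi$ is a formal product $\tr(w_1)\cdots\tr(w_p)$ of
traces of words in letters $y_1,\dots,y_\ell$, in which each letter occurs
exactly twice altogether. The two occurrences of a letter form a
\emph{string}. To let the $j$th string \emph{carry} a covariance
$C_j=\sum_aA_a\otimes A_a$ means to substitute $y_j=A_a$ and sum over $a$.
The resulting number $\pi(C_1,\dots,C_\ell)$ is multilinear in the $C_j$. We
abbreviate $\pi(C,\dots,C)$ to $\pi(C)$.

Let $\cD$ be the countable set of closed diagrams. The \emph{invariant
distribution} of $X$ is $t_X=(\pi(C_X))_{\pi\in\cD}$. Let $\cT$ be the closure
in $\mathbf C^{\cD}$ of the set of all $t_X$ with $X\in\Omega_{N,D}$ and $N,D$
arbitrary. It is compact and metrizable by Lemma \ref{L-bound} below. Let
$\cP$ be the span of the expressions $\nu^j\pi$, $j\ge0$. For $p\in\cP$ we
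define $t(p)$ by linearity, after setting $\nu=0$.

A tuple $X^0\in\Omega_{N_0,D_0}$ has \emph{amplifications}
$B\in\Omega_{N,D}$ for all $N\ge N_0$, $D\ge D_0$. To form them, take the
direct sum of $\lfloor N/N_0\rfloor$ copies of each matrix, repeat the tuple
$\lfloor D/D_0\rfloor$ times, and fill the remaining places with zeros.
Clearly $t_B\to t_{X^0}$ as $N,D\to\infty$. Hence for each $t\in\cT$ there are
admissible covariances $C_n$, of sizes tending to infinity, such that
\begin{equation}\label{E-approx}
p(C_n)\longrightarrow t(p)\qquad(p\in\cP).
\end{equation}

\subsection{Open diagrams}
An \emph{open diagram} $K$ has two further letters $\xi,\eta$, each occurring
exactly once. When its strings carry covariances, it gives a bilinear form on
$M_N$. We write this form as $\tr(\xi\cdot K(C_1,\dots,C_\ell)\eta)$, which
defines an operator on $M_N$. For instance $\tr(\xi y\eta y)$ gives
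$\eta\mapsto\sum_aA_a\eta A_a$. The following estimate is of the type used in
noncommutative Khintchine inequalities \cite{Bu}.

\begin{lemma}\label{L-bound}
Both $|\pi(C_1,\dots,C_\ell)|$ and $\|K(C_1,\dots,C_\ell)\|$ are at most
$\prod_j\|Q(C_j)\|$.
\end{lemma}

\begin{proof}
Each trace is a matrix coefficient of left and right multiplications on its
own copy of the Hilbert space $M_N$. Indeed, it has one of the forms
$\langle1,w1\rangle$, $\langle\xi^*,w1\rangle$, $\langle1,w\eta\rangle$,
$\langle\xi^*,w\eta w'\rangle$. On the tensor product of these copies, the
diagram is therefore a matrix coefficient of an operator
$$
\sum_{a_1,\dots,a_\ell}T_1(a_{j(1)})\cdots T_{2\ell}(a_{j(2\ell)}).
$$
Here each index occurs twice, the $T_k(a)$ are self-adjoint, and
$\|\sum_aT_k(a)^2\|=\|Q(C_{j(k)})\|$. Read the product from the right. At the
first occurrence of an index apply $u\mapsto\sum_aT_k(a)u\otimes\delta_a$,
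which creates an auxiliary tensor factor. At the second apply
$\sum_au_a\otimes\delta_a\mapsto\sum_aT_k(a)u_a$, which removes it. This
factors the operator into $2\ell$ maps of norms $\|Q(C_{j(k)})\|^{1/2}$.
\end{proof}

Let $\cK$ be the space of operator-valued functions $(N,C)\mapsto K(C)$
spanned by open diagrams multiplied by powers of $\nu$. Put
$\bar K\xi=(K\xi^*)^*$. Let $\cK_h$ consist of the elements whose values are
all real and self-adjoint.

\begin{lemma}\label{L-alg}
{\rm(i)} $\cK$ is a unital $*$-algebra, closed under $K\mapsto\bar K$.

{\rm(ii)} For $K\in\cK$, the functions $\Tr(CK(C))$ and $\nu\Tr K(C)$ are
given by elements $K^\circ$ and $K^\times$ of $\cP$.

{\rm(iii)} Let $P,T\in\cK$ be real. Suppose that each string of a closed
{\rm(}resp.\ open{\rm)} diagram carries a fixed linear combination of $C$,
$P(C)CP(C)^*$ and $\nu T(C)T(C)^*$. Then the result is given by an element of
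$\cP$ {\rm(}resp.\ $\cK${\rm)}.
\end{lemma}

\begin{proof}
The matrix $K(C)\eta$ is obtained by replacing the factor $\tr(\xi w)$ of $K$
by $w$. Substituting such an expression for a letter gives again a product of
traces. Hence $\cK$ is an algebra, with unit $\tr(\xi\eta)$. Reversing all
words gives $\bar K$, and also exchanging $\xi$ and $\eta$ gives $K^*$. A
string carrying $\nu\Id$ can be removed by \eqref{E-glue}. For (ii), join
$\xi$ and $\eta$ into a string carrying $C$ or $\nu\Id$. For (iii), substitute
$P(C)y$ or $T(C)y$ at both ends of the string, and let $y$ carry $C$ or
$\nu\Id$.
\end{proof}

\subsection{The density of an invariant distribution}
Let $\fA$ be the $C^*$-algebra obtained from $\cK$ with the seminorm
$\sup\|K(C)\|$, the supremum being over all $N$ and all admissible $C$. For
$t\in\cT$ and $C_n$ as in \eqref{E-approx}, put
$$
\ph_t(K)=t(K^\circ)=\lim_n\Tr(C_nK(C_n)),\qquad
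\psi_t(K)=t(K^\times)=\lim_n\nu\Tr K(C_n).
$$
These extend to a positive functional of mass $m(t):=\ph_t(1)\le R$ and a
tracial state on $\fA$. By density, the limit formulas and the continuity in
$t$ hold for all $K\in\fA$. We usually omit the subscript $t$.

Let $\mathcal N$ be the von Neumann algebra generated by $\fA$ in the GNS
representation of $\ph+\psi$. Both functionals are normal on $\mathcal N$, and
the support $z$ of the trace $\psi$ is central. So there is a unique positive
$\rho=\rho_t\in L^1(z\mathcal N,\psi)$ with
$$
\ph(K)=\psi(\rho K)+\ph((1-z)K).
$$
We define
\begin{equation}\label{E-def}
\begin{gathered}
I(t)=\tfrac12\bigl(m(t)-1-\psi(\log\rho)\bigr),\qquad
\Phi(t)=\psi(\rho^{-1}),\\
W(t)^2=m(t)+1-2\psi(\rho^{1/2}).
\end{gathered}
\end{equation}
The first two may be infinite, and they are so if $\rho$ has a kernel in $z$.

The conjugation $K\mapsto\bar K$ conjugates the values of $\ph$ and $\psi$.
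It therefore extends to $\mathcal N$ and fixes $z$ and $\rho$. Kaplansky's
density theorem, followed by averaging with the conjugate, gives:
\begin{itemize}
\item[(K)] if $k=\bar k\in\mathcal N$ and $a\le k\le b$, then $k$ is a strong
limit of elements $K\in\cK_h$ with $a\le K\le b$ in $\fA$.
\end{itemize}
Let $\cK_+$ be the set of elements of $\cK_h$ that are positive and
invertible in $\fA$. The next lemma is a variational principle of Szeg\H o
type; compare \cite{Au}.

\begin{lemma}\label{L-var}
For $t\in\cT$ and $r\ge0$,
\begin{align*}
2I(t)&\le\sup_{K\in\cK_+}\{m(t)-\ph(K)+\psi(\log K)\},\\
W(t)^2&\le\sup_{K\in\cK_+}\{m(t)+1-\ph(K)-\psi(K^{-1})\},\\
\psi((\rho+r)^{-1})&\le\sup_{K\in\cK_h}\{2\psi(K)-\ph(K^2)-r\psi(K^2)\}.
\end{align*}
\end{lemma}

\begin{proof}
By (K) we may test with bounded elements of $\mathcal N$. For
$k=\delta+z(\rho+\delta)^{-1}$ we have $\ph(k)\le\delta R+1$ and
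$\psi(\log k)\ge-\psi(\log(\rho+\delta))$. For
$k=\delta+z(\rho+\delta)^{-1/2}$ we have $\ph(k)\le\delta R+\psi(\rho^{1/2})$
and $\psi(k^{-1})\le\psi((\rho+\delta)^{1/2})$. For $k=z(\rho+r+\delta)^{-1}$
we have $\ph(k^2)+r\psi(k^2)\le\psi(k)$. Let $\delta\searrow0$ and use monotone
convergence.
\end{proof}

\subsection{Matrix models}
Fix a sequence of pairs $(N,D)$ with $N\to\infty$ and $D\to\infty$. Limits are
taken along it unless stated otherwise. A \emph{matrix model} of $t\in\cT$ is
a sequence of random tuples $X\in H_N^D$ such that
\begin{itemize}
\item $\mathbf P(X\in\Omega_{N,D})\to1$;
\item $\pi(C_X)\to t(\pi)$ in probability for each $\pi\in\cD$;
\item $\E\|Q(C_X)\|^p$ is bounded for each $p$.
\end{itemize}
By Lemma \ref{L-bound}, the expectations of the diagrams then converge too.

Write $\Ent$ for relative entropy and $\Inf$ for mutual information. If $X$
has law $\mu$ and density $f$, its normalized entropy, Fisher information and
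transportation cost are
$$
\bS(X)=\frac{\Ent(\mu|\gamma)}{DN^2},\qquad
\bF(X)=\frac1D\sum_i\E\|\nu\nabla_i\log f(X)\|_2^2,
$$
$$
\bW(X)^2=\inf\frac1D\sum_i\E\|X_i-G_i\|_2^2 .
$$
The infimum is over couplings of $X$ and $G$. As usual $\bF=\infty$ if there
is no weakly differentiable density. For $X=G$ the three values are $0,1,0$.

\section{Lower bounds for matrix models}

We wish to test a model against the quadratic form of $K(C_X)$, but this form
depends on $X$. The first two lemmas replace it by a form that carries little
information about $X$.

\begin{lemma}\label{L-sample}
Let $Y=(Y_1,\dots,Y_k)$ be independent centered Gaussian matrices with
covariance $C$. In a closed diagram with $\ell$ strings, let some strings carry
$C_Y$ and the others fixed covariances. Suppose that $\|Q(\cdot)\|\le M$ for
$C$ and for the fixed covariances. Then the expected value differs by at most
$c_\ell M^\ell/k$ from the value with $C$ in place of $C_Y$.
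\end{lemma}

\begin{proof}
Expand each $C_Y$ as an average over $k$ indices. A term with distinct
indices has exactly the asserted expectation. The other terms form a fraction
at most $\ell^2/k$. By Wick's formula, the expectation of each of them is a
sum of at most $(2\ell-1)!!$ closed diagrams, and Lemma \ref{L-bound} applies.
\end{proof}

\begin{lemma}\label{L-pin}
Let $X$ be a matrix model of $t$, let $K\in\cK_+$ satisfy $0<a\le K\le b$, and
let $\eps>0$. There are a constant $c$, random variables $Y$ drawn from a
conditional law given $X$, and real operators $L=L(Y)$ with $a\le L\le b$,
such that $\Inf(X;Y)\le cN^2$ and eventually
$$
\E\Tr(C_XL),\qquad \E\,\nu\Tr\log L,\qquad \E\,\nu\Tr L^{-1}
$$
are within $\eps$ of $\ph(K)$, $\psi(\log K)$, $\psi(K^{-1})$, respectively.
\end{lemma}

\begin{proof}
Given $X$, let $Y_1,\dots,Y_k$ be independent centered Gaussian matrices with
covariance $C_X+k^{-1}\nu\Id$. The mutual information is at most the mean
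relative entropy of the conditional law with respect to any fixed law.
Comparison with covariance $k^{-1}\nu\Id$ gives
$$
\Inf(X;Y)\le\frac k2\,\E\Tr\bigl(kN^2C_X-\log(1+kN^2C_X)\bigr)
\le\frac{k^2N^2}2\,\E\Tr C_X .
$$
Consider the two positive measures on $\mathbf R$ given by
$$
h\mapsto\E\Tr\bigl(C_X\,h(K(C_Y))\bigr),\qquad
h\mapsto\E\,\nu\Tr h(K(C_Y)).
$$
Their moments are expectations of closed diagrams in which one string carries
$C_X$ or $\nu\Id$ and the others carry $C_Y$. Apply Lemma \ref{L-sample}
conditionally on $X$, and then drop $k^{-1}\nu\Id$ using multilinearity and
Lemma \ref{L-bound}. The $j$th moments are thus $\ph(K^j)$ and $\psi(K^j)$ up
to $O_j(1/k)+o(1)$.

The spectral measures of $K$ for $\ph$ and $\psi$ are supported in $[a,b]$. By
the method of moments, the two measures converge weakly to them when first
$N,D\to\infty$ and then $k\to\infty$. It remains to take $k$ large and
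$L=h(K(C_Y))$ with $h(x)=\max(a,\min(x,b))$.
\end{proof}

\begin{lemma}\label{L-div}
Let $X$ be a matrix model of $t$ and $K\in\cK_h$. The vector field
$v(X)=(K(C_X)X_i)_{i\le D}$ satisfies
$\E\operatorname{div}v(X)/(DN^2)\to\psi(K)$.
\end{lemma}

\begin{proof}
Differentiating the explicit $X_i$ gives $D\Tr K(C_X)$. The derivative of
$C_X$ in the direction $e_\alpha$ of the $i$th variable is
$(e_\alpha\otimes X_i+X_i\otimes e_\alpha)/D$. After summation over $i$ and
$\alpha$, each remaining term is therefore a closed diagram in which one
string carries $\Id=N^2\cdot\nu\Id$ and the others carry $C_X$. Its
expectation is $O(N^2)$ by Lemma \ref{L-bound}.
\end{proof}

\begin{prop}\label{P-lower}
Every matrix model $X$ of $t$ satisfies
$$
\liminf\bS(X)\ge I(t),\quad \liminf\bF(X)\ge\Phi(t),\quad
\liminf\bW(X)\ge W(t).
$$
\end{prop}

\begin{proof}
For a real positive invertible operator $L$,
$$
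\log\int\exp\Bigl(\frac{N^2}2\sum_i\langle X_i,(1-L)X_i\rangle\Bigr)d\gamma
=-\frac D2\Tr\log L .
$$
The mean relative entropy of the law of $X$ given $Y$ is
$DN^2\bS(X)+\Inf(X;Y)$. Apply the Gibbs variational inequality conditionally
on $Y$. For any $L=L(Y)$ bounded above and away from zero, we get
\begin{equation}\label{E-gibbs}
\bS(X)+\frac{\Inf(X;Y)}{DN^2}
\ge\frac12\E\bigl[\Tr(C_X(1-L))+\nu\Tr\log L\bigr].
\end{equation}
With $Y,L$ from Lemma \ref{L-pin}, this yields
$\liminf2\bS(X)\ge m(t)-\ph(K)+\psi(\log K)-2\eps$. The first assertion follows
from Lemma \ref{L-var}.

Next take any coupling of $X$ and $G$, and draw $Y$ from $X$ independently of
$G$. Then $\Inf(G;Y)\le cN^2$. Apply \eqref{E-gibbs} to $G$ and the operator
$1-\theta L^{-1}$, where $0<\theta\le a/2$. Since $\log(1-x)\ge-x-x^2$ on
$[0,1/2]$, we obtain
$$
\E\Tr(C_GL^{-1})\le\E\,\nu\Tr L^{-1}+\frac\theta{a^2}+\frac{2c}{\theta D}.
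$$
Moreover $2\langle X_i,G_i\rangle\le\langle X_i,LX_i\rangle+\langle
G_i,L^{-1}G_i\rangle$. Taking $\theta=D^{-1/2}$ gives
$$
\liminf\bW(X)^2\ge m(t)+1-\ph(K)-\psi(K^{-1})-2\eps,
$$
and Lemma \ref{L-var} applies again.

Finally, let $v$ be as in Lemma \ref{L-div}. If $\bF(X)<\infty$, expand
$\sum_i\E\|\nu\nabla_i\log f+v_i\|_2^2\ge0$ and integrate by parts. This is
allowed because $v$ is a polynomial and $X$ has all moments. We find
$$
\bF(X)\ge\frac{2\,\E\operatorname{div}v}{DN^2}-\E\Tr(C_XK(C_X)^2)
\longrightarrow2\psi(K)-\ph(K^2).
$$
Now use Lemma \ref{L-var} with $r=0$.
\end{proof}

\section{Gaussian models and scaling limit formulas}

The next proposition modifies a covariance so that its absolutely continuous
part is spread over the whole space $H_N$. The modification is itself given
by diagrams, so it can be applied at every size.

\begin{prop}\label{P-repl}
Let $t\in\cT$ and $\eps>0$. There are real $P,T\in\cK$ such that
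$$
C^\sharp:=P(C)CP(C)^*+\nu T(C)T(C)^*
$$
has the following properties.
\begin{itemize}
\item[(i)] If $C$ is admissible, so is $C^\sharp$.
\item[(ii)] $\|TT^*-\rho\|_{L^1(\psi)}\le\eps$.
\item[(iii)] If $\pi$ has $\ell$ strings and $\pi^\sharp\in\cP$ represents
$C\mapsto\pi(C^\sharp)$, then $|t(\pi^\sharp)-t(\pi)|\le\ell R^{\ell-1}\eps$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: separating the two parts of $\ph$.}
Let $0<\beta<1$. By (K), choose $P_0\in\cK_h$ with $0\le P_0\le1$ strongly
close to $1-z$, and $T_0\in\cK_h$ close to $\rho^{1/2}$ in $L^2(\psi)$. By the
Cauchy--Schwarz inequality we can arrange that the positive functional
$$
\ph_0(K)=\ph(P_0KP_0)+\psi(T_0KT_0)
$$
satisfies $\|\ph_0-\ph\|\le\beta$, and that $\|T_0^2-\rho\|_1\le\beta$. In
particular $\ph_0(1)\le R+1$.

\emph{Step 2: restoring the cutoff.}
Put $C_0=P_0CP_0+\nu T_0^2$ and $Q_0=Q(C_0)$, where elements of $\cK$ are
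evaluated at $C$. Left multiplication by $Q_0$ is the open diagram
$\tr(\xi yy\eta)$ with its string carrying $C_0$. By Lemma \ref{L-alg} it is
an element $\Lambda\ge0$ of $\cK$, and $\bar\Lambda$ is right multiplication
by $Q_0$. For admissible $C$ and continuous $h\ge0$ we have
$$
\Tr(C_0h(\Lambda))=\tr(Q_0h(Q_0)),\qquad
\Tr(Ch(\Lambda))=\tr(Q(C)h(Q_0))\le R\tr h(Q_0).
$$
Passing to the limit along \eqref{E-approx} gives
$$
\ph_0(h(\Lambda))=\psi(\Lambda h(\Lambda)),\qquad
\ph(h(\Lambda))\le R\,\psi(h(\Lambda)).
$$
So $\psi((\Lambda-R)h(\Lambda))\le\beta$ whenever $0\le h\le1$, and hence
$\psi((\Lambda-R)_+)\le\beta$.

Let $g(x)=\min(1,\sqrt{R/x})$, and note that $x(1-g(x))\le(x-R)_+$. Choose a
real polynomial $f$ with $\max(0,g-\beta)\le f\le g$ on $[0,\|\Lambda\|]$. Then
$$
\ph_0(1-f(\Lambda))\le\psi((\Lambda-R)_+)+\beta\ph_0(1)\le(R+2)\beta,
$$
and the same holds for $\bar\Lambda$. The element
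$F=f(\Lambda)f(\bar\Lambda)\in\cK_h$ acts by $\xi\mapsto f(Q_0)\xi f(Q_0)$.
Since $\Lambda$ and $\bar\Lambda$ commute,
$$
0\le F\le1,\qquad \ph_0(1-F)\le2(R+2)\beta.
$$
Set $P=FP_0$ and $T=FT_0$, so that $C^\sharp=FC_0F$. If $C$ is admissible and
$C_0=\sum_aA_a\otimes A_a$, then
$$
Q(C^\sharp)=\sum_af(Q_0)A_af(Q_0)^2A_af(Q_0)\le f(Q_0)Q_0f(Q_0)\le R.
$$
This proves (i).

For any positive functional $\omega\le\ph_0$, the Cauchy--Schwarz inequality
gives
$$
|\omega(FKF)-\omega(K)|\le2\|K\|\,\omega(1)^{1/2}\omega(1-F)^{1/2}
\le3(R+2)\beta^{1/2}\|K\|.
$$
Apply this to $\omega=\psi(T_0\,\cdot\,T_0)$ and to $\omega=\ph_0$. For small
$\beta$ we obtain (ii), and also
\begin{equation}\label{E-close}
\|\ph^\sharp-\ph\|\le\eps,\qquad\text{where}\quad
\ph^\sharp(K)=\ph(P^*KP)+\psi(T^*KT).
\end{equation}

\emph{Step 3: changing one string at a time.}
By multilinearity,
$$
\pi(C^\sharp)-\pi(C)=\sum_{j=1}^\ell\Tr\bigl((C^\sharp-C)K_j(C)\bigr).
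$$
Here $K_j$ is obtained from $\pi$ by replacing the two ends of the $j$th
string by $\xi,\eta$. The earlier strings carry $C^\sharp$ and the later ones
carry $C$. Lemma \ref{L-alg} shows that $K_j\in\cK$. By (i) and Lemma
\ref{L-bound}, its norm in $\fA$ is at most $R^{\ell-1}$, however large the
degrees of $P$ and $T$ are. Along \eqref{E-approx} the identity becomes
$$
t(\pi^\sharp)-t(\pi)=\sum_j(\ph^\sharp-\ph)(K_j).
$$
Now (iii) follows from \eqref{E-close}.
\end{proof}

The following law of large numbers is proved in the Appendix.

\begin{lemma}\label{L-gauss}
Fix $R'<R$ and $M$. Let $A\in H_N^D$ with $\|A_i\|^2\le M$, and let $\Sigma$
be a real operator with $0\le\Sigma\le M$. Assume that $\hat C=C_A+\nu\Sigma$
satisfies $\|Q(\hat C)\|\le R'$. Put $X_i=A_i+\Sigma^{1/2}G_i$. Then, with
positive constants independent of $N$ and $D$, for all $x\ge0$:
\begin{itemize}
\item[(i)] $\mathbf P(\|Q(C_X)\|^{1/2}>\sqrt R+x)\le e^{-cND(1+x^2)}$ if
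$D\ge D_1$;
\item[(ii)] $\mathbf P(\|X_i\|>c'+x)\le e^{-cN(1+x^2)}$;
\item[(iii)] $\E|\pi(C_X)-\pi(\hat C)|^2\le c_\pi/D$ for each $\pi\in\cD$.
\end{itemize}
\end{lemma}

\begin{thm}\label{T-scal}
Along any sequence with $N,D\to\infty$, every $t\in\cT$ has a Gaussian matrix
model $X$ such that
$$
\bS(X)\to I(t),\qquad\bF(X)\to\Phi(t),\qquad\bW(X)\to W(t).
$$
No matrix model of $t$ has a smaller lower limit for any of the three
quantities.
\end{thm}

\begin{proof}
By Proposition \ref{P-lower} it is enough to bound the upper limits. Let
$0<\delta<1$ and $\eps>0$, and take $P,T$ from Proposition \ref{P-repl}. Next
choose $X^0\in\Omega_{N_0,D_0}$ with $t^0=t_{X^0}$ close to $t$. Let $B$ be its
amplification to size $(N,D)$, and let $C=C_B$. Define
\begin{equation}\label{E-model}
\begin{gathered}
A_i=\sqrt{1-\delta}\,P(C)B_i,\qquad
\Sigma=(1-\delta)T(C)T(C)^*+\delta\,\Id,\\
X_i=A_i+\Sigma^{1/2}G_i.
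\end{gathered}
\end{equation}
Then $\hat C=(1-\delta)C^\sharp+\delta\nu\Id$, and so
$\|Q(\hat C)\|\le(1-\delta)R+\delta<R$. Each nonzero $A_i$ is repeated at least
$\lfloor D/D_0\rfloor$ times, whence $\|A_i\|^2\le2D_0R$. The operators
$\Sigma$ are uniformly bounded. Thus Lemma \ref{L-gauss} applies.

Consequently $\mathbf P(X\in\Omega_{N,D})\to1$, and
$\limsup\E\|Q(C_X)\|^p\le R^p$ for each $p$. Also $\pi(C_X)$ converges in
probability. Its limit is within $2\ell\delta R^\ell$ of $t^0(\pi^\sharp)$, and
hence within
\begin{equation}\label{E-err}
2\ell\delta R^\ell+\ell R^{\ell-1}\eps+|t^0(\pi^\sharp)-t(\pi^\sharp)|
\end{equation}
of $t(\pi)$. The usual Gaussian formulas and the coupling \eqref{E-model} give
$$
\bS(X)=\tfrac12(\Tr\hat C-1-\nu\Tr\log\Sigma),\qquad
\bF(X)=\nu\Tr\Sigma^{-1},
$$
$$
\bW(X)^2\le\Tr\hat C+1-2\nu\Tr\Sigma^{1/2}.
$$
Here $\Tr\hat C$ is the value of the diagram $\tr(y^2)$.

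Let $h$ be one of $-\log x$, $x^{-1}$, $-x^{1/2}$. Then
$\nu\Tr h(\Sigma)\to\psi_{t^0}(h((1-\delta)TT^*+\delta))$, which depends
continuously on $t^0$. The function $h$ is convex, and it is
$\delta^{-2}$-Lipschitz on $[\delta,\infty)$. The standard trace inequality
$|\psi(h(a))-\psi(h(b))|\le\mathrm{Lip}(h)\|a-b\|_1$ therefore gives
\begin{equation}\label{E-h}
\psi\bigl(h((1-\delta)TT^*+\delta)\bigr)
\le(1-\delta)\psi(h(\rho))+\delta h(1)+\eps\delta^{-2}.
\end{equation}
All errors in \eqref{E-err} and \eqref{E-h} become arbitrarily small if we
choose first $\delta$, then $\eps$, and then $X^0$. A diagonal choice along the
given sequence produces the required model.
\end{proof}

\section{Large deviations for invariant distributions}

\begin{thm}\label{T-LDP}
The function $I$ in \eqref{E-def} is lower semicontinuous on $\cT$. Along any
sequence with $N,D\to\infty$, and for every Borel set $E\subset\cT$, the lower
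and upper limits of
$$
\frac1{DN^2}\log\gamma\{X\in\Omega_{N,D}:t_X\in E\}
$$
lie between $-\inf_{E^\circ}I$ and $-\inf_{\overline E}I$. For every continuous
$V:\cT\to\mathbf R$,
\begin{equation}\label{E-free}
\lim\frac1{DN^2}\log\int_{\Omega_{N,D}}e^{-DN^2V(t_X)}\,d\gamma(X)
=-\min_{\cT}(I+V).
\end{equation}
\end{thm}

\begin{proof}
For an open neighborhood $O$ of $t$, let
$\Gamma(O)=\{X\in\Omega_{N,D}:t_X\in O\}$. If $\mu$ is the law of the model in
Theorem \ref{T-scal}, then $\mu(\Gamma(O))\to1$. The entropy inequality
$$
-\log\gamma(\Gamma(O))\le\frac{\Ent(\mu|\gamma)+\log2}{\mu(\Gamma(O))}
$$
shows that $\liminf(DN^2)^{-1}\log\gamma(\Gamma(O))\ge-I(t)$.

Conversely, suppose that $\inf_O\limsup(DN^2)^{-1}\log\gamma(\Gamma(O))>-c$.
Then there are neighborhoods $O_j$ shrinking to $t$, and a subsequence, with
$\gamma(\Gamma(O_j))\ge e^{-cDN^2}$. The conditional measures
$\gamma(\,\cdot\,|\Gamma(O_j))$ form a matrix model of $t$ with $\bS\le c$.
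Proposition \ref{P-lower} gives $I(t)\le c$.

So the local lower and upper exponents both equal $-I(t)$. Also
$\gamma(\Omega_{N,D})\to1$ by Lemma \ref{L-gauss}. Since $\cT$ is compact, the
large deviation principle and the semicontinuity follow from
\cite[Theorem 4.1.11]{DZ}. Varadhan's lemma gives \eqref{E-free}.
\end{proof}

For fixed $D$, write $p_{N,D}$ for $N^{-2}$ times the logarithm of the
integral in \eqref{E-free}. Since the sequence of sizes is arbitrary, both
$\liminf_Np_{N,D}$ and $\limsup_Np_{N,D}$ equal $-D\min(I+V)+o(D)$.

\section{Microstates and non-microstates free entropy}

Let $x=(x_1,\dots,x_D)$ be self-adjoint elements of a tracial von Neumann
algebra with trace $\tau$. We define $t_x\in\mathbf C^{\cD}$ as before, with
$\tau$ in place of $\tr$. It need not belong to $\cT$.

Recall that $\chi(x)$ is defined through the upper limit of
$N^{-2}\log\mathrm{vol}$ of the norm-bounded microstates of $x$ \cite{V2}. The
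usual additive normalization is absorbed by measuring volume in the Euclidean
norm $N\|\cdot\|_2$. The lower limit defines $\underline\chi(x)$.

The conjugate variables $\zeta_i$ of $x$ are characterized by
$\tau(\zeta_iv)=(\tau\otimes\tau)(\partial_iv)$ for polynomials $v$ in $x$. The
free Fisher information is $\Phi^*(x)=\sum_i\|\zeta_i\|_2^2$, or $\infty$ if
they do not exist. With a standard semicircular family $s$ free from $x$, put
$x^r=x+\sqrt r\,s$. Then, following \cite{V5},
\begin{equation}\label{E-chistar}
\chi^*(x)=\frac D2\log(2\pi e)
+\frac12\int_0^\infty\Bigl(\frac D{1+r}-\Phi^*(x^r)\Bigr)dr.
\end{equation}
We use the inequalities $\underline\chi\le\chi\le\chi^*$, of which the second
is the theorem of \cite{BCG}. We also use the Cram\'er--Rao bound
$\Phi^*(x)\sum_i\tau(x_i^2)\ge D^2$ from \cite{V5}.

\begin{lemma}\label{L-heat}
Let $x$ run through a sequence of $D$-tuples with $D\to\infty$ and
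$t_x\to t\in\cT$. Then for each $r>0$,
$$
\liminf\Phi^*(x^r)/D\ge\psi((\rho+r)^{-1}).
$$
\end{lemma}

\begin{proof}
We first show that, for $p\in\cP$ and $C_n$ as in \eqref{E-approx},
\begin{equation}\label{E-heat}
\lim t_{x^r}(p)=\lim_np(C_n+r\nu\Id).
\end{equation}
In a closed diagram, expand each letter as $x_i+\sqrt r\,s_i$. By freeness,
each trace is a sum over noncrossing pairings of its semicircular letters.
Paired letters have equal indices, and each term is a product of traces of
words in $x$.

The strings and these pairings form cycles, and paths that end at two
$x$-letters. A cycle containing $k$ strings contributes a factor $D^{1-k}$. A
path containing $k$ strings contributes $D^{1-k}$ times a single string of
$x$-letters. So each term is a power of $D$ times a closed diagram of $x$, and
the latter stays bounded.

The surviving terms are those in which every string either has two $x$-ends,
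or has two semicircular ends paired with each other. These are exactly the
terms of order $\nu^0$ obtained when the strings carrying $r\nu\Id$ are removed
by \eqref{E-glue}. This proves \eqref{E-heat}.

Let $K\in\cK_h$. By Lemma \ref{L-alg}, $K_r(C)=K(C-r\nu\Id)$ is given by a
combination of open diagrams, which we fix. Set $\nu=0$ in it, evaluate at
$x^r$, and put $v_i=K_r(x^r)x_i^r$. With the traces regarded as scalar
coefficients, $v_i$ is a polynomial in $x^r$. We have
\begin{align*}
\sum_i\|v_i\|_2^2&=D\,t_{x^r}((K_r^*K_r)^\circ),\\
\sum_i(\tau\otimes\tau)(\partial_iv_i)&=D\,t_{x^r}(K_r^\times)+O(1).
\end{align*}
Indeed, the main term of the second line comes from differentiating the letter
in position $\eta$. Differentiating one end of a string forces its index to be
$i$ and leaves its factor $1/D$. The sum over $i$ is then a closed diagram of
$x^r$, which is bounded by \eqref{E-heat}.

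Now
$\Phi^*(x^r)\ge\sum_i\bigl(2\operatorname{Re}\tau(\zeta_iv_i)-\|v_i\|_2^2\bigr)$,
where the $\zeta_i$ are conjugate to $x^r$. Since $K_r(C+r\nu\Id)=K(C)$,
formula \eqref{E-heat} gives
$$
\liminf\Phi^*(x^r)/D\ge2\psi(K)-\ph(K^2)-r\psi(K^2).
$$
Lemma \ref{L-var} completes the proof.
\end{proof}

\begin{thm}\label{T-unif}
Let $t\in\cT$, and let $\chi^\natural$ be any of $\underline\chi$, $\chi$,
$\chi^*$. For a neighborhood $O$ of $t$ in $\mathbf C^{\cD}$, put
$$
a_D(O)=\frac1D\sup\Bigl\{\chi^\natural(x_1,\dots,x_D):
\Bigl\|\frac1D\sum_ix_i^2\Bigr\|\le R,\ t_x\in O\Bigr\}.
$$
Then
$$
\inf_O\liminf_{D\to\infty}a_D(O)=\inf_O\limsup_{D\to\infty}a_D(O)
=\tfrac12\log(2\pi e)+\tfrac12\psi_t(\log\rho_t).
$$
\end{thm}

\begin{proof}
It suffices to prove the upper bound for $\chi^*$ and the lower bound for
$\underline\chi$.

Take tuples $x$ that satisfy the cutoff, with $D\to\infty$ and $t_x\to t$. By
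the Cram\'er--Rao bound, the integrand in \eqref{E-chistar}, divided by $D$, is
at most the integrable function $(1+r)^{-1}-(R+r)^{-1}$. Fatou's lemma and
Lemma \ref{L-heat} give
\begin{align*}
\limsup\frac{\chi^*(x)}D-\frac12\log(2\pi e)
&\le\frac12\int_0^\infty\Bigl(\frac1{1+r}-\psi((\rho+r)^{-1})\Bigr)dr\\
&=\frac12\psi(\log\rho).
\end{align*}

For the lower bound, use the model \eqref{E-model} with $D$ large and fixed,
and let $N\to\infty$. It has the same law as
$$
\sqrt{1-\delta}\,\bigl(P(C)B_i+T(C)G_i\bigr)+\sqrt\delta\,G_i',
$$
where $G'$ is an independent copy of $G$. This is a trace polynomial in
$B,G,G'$ with convergent coefficients. By Voiculescu's asymptotic freeness
theorem \cite{V0}, its moments converge in probability to those of a tuple
$x$. By Lemma \ref{L-gauss}\,(i), $x$ satisfies the cutoff. By Lemma
\ref{L-gauss}\,(iii) and \eqref{E-err}, we have $t_x\in O$ for all large $D$,
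provided that $\delta,\eps,X^0$ are chosen as in \S3.

By Lemma \ref{L-gauss}\,(ii), $X$ lies in any given microstate set of $x$ with
a sufficiently large norm bound, with probability tending to one. Let $f$ be
the density of $X$ for the volume defined by $N\|\cdot\|_2$. The law of large
numbers gives
$$
-\frac1{N^2}\log f(X)-\frac D2\bigl(\log(2\pi e)+\nu\Tr\log\Sigma\bigr)\to0
$$
in probability. A set of probability at least $1/2$ on which $f\le u$ has
volume at least $1/(2u)$. Hence
$$
\frac{\underline\chi(x)}D\ge\frac12\log(2\pi e)
+\frac12\liminf_{N\to\infty}\nu\Tr\log\Sigma .
$$
Let $D\to\infty$ and use \eqref{E-h} with $h=-\log$.
\end{proof}

\section{Free LSI and TCI for invariant distributions}

Let $V$ be a linear combination of closed diagrams that is real on all
covariances. We regard it as the function $t\mapsto t(V)$ on $\cT$. Cut each
string in turn, sum, and symmetrize in $\xi,\eta$. This gives $V'\in\cK_h$ such
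that the derivative of $V$ at $C$ is $\Tr(\,\cdot\,V'(C))$. Put $H=1+2V'$. The
potential
$$
U(X)=\frac12\sum_i\|X_i\|_2^2+D\,V(C_X)
$$
then has gradient $\nabla_iU=H(C_X)X_i$. We define the relative free entropy
and the relative free Fisher information by
$$
I_V(t)=I(t)+t(V)-\min_{\cT}(I+V),\qquad
\Phi_V(t)=\Phi(t)-2\psi_t(H)+\ph_t(H^2).
$$
By Theorem \ref{T-LDP}, $I_V$ is the rate function of the Gibbs measures
proportional to $e^{-N^2U}dX$ on $\Omega_{N,D}$. The scheme of \cite{Bi,HPU}
can now be carried out.

\begin{thm}\label{T-LSI}
Suppose that $\kappa>0$ and that $U(X)-\frac\kappa2\sum_i\|X_i\|_2^2$ is convex
on $H_N^D$ for all $N,D$. Then
$$
I_V(t)\le\frac1{2\kappa}\Phi_V(t)\qquad(t\in\cT).
$$
For $V=0$ one has $W(t)^2\le2I(t)\le\Phi_0(t)$. If $I(t)<\infty$, equality in
either of these two inequalities holds exactly when $\rho_t=1$.
\end{thm}

\begin{proof}
Let $\lambda$ be the probability measure proportional to $e^{-N^2U}dX$ on
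$H_N^D$. Let $X$, with law $\mu$ and density $f$, be the model of Theorem
\ref{T-scal}. The Bakry--\'Emery inequality \cite{BE} reads
$$
\frac{\Ent(\mu|\lambda)}{DN^2}
\le\frac1{2\kappa D}\sum_i\E\|\nu\nabla_i\log f+H(C_X)X_i\|_2^2 .
$$
The left side equals
$$
\bS(X)+\E V(C_X)+\frac1{DN^2}\log\int e^{-DN^2V}d\gamma .
$$
Restrict the integral to $\Omega_{N,D}$ and use \eqref{E-free}. The lower limit
is then at least $I_V(t)$. After integration by parts, the right side is
$$
\frac1{2\kappa}\Bigl(\bF(X)-\frac{2\,\E\operatorname{div}\nabla U}{DN^2}
+\E\Tr(C_XH(C_X)^2)\Bigr).
$$
It tends to $\Phi_V(t)/(2\kappa)$ by Theorem \ref{T-scal} and Lemma
\ref{L-div}.

For $V=0$ and $I(t)<\infty$, the definitions give the exact deficits
$$
2I-W^2=2\psi(\rho^{1/2}-1-\log\rho^{1/2}),\qquad
\Phi_0-2I=\psi(\rho^{-1}-1+\log\rho).
$$
Both are nonnegative and vanish only for $\rho=1$.
\end{proof}

\section{Concluding remarks}

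\subsection{A computation}
Let $q=\pm1$ and $0<b<1$. Take orthonormal traceless self-adjoint unitaries
$A_1,\dots,A_d$ with $A_iA_j=qA_jA_i$ for $i\ne j$. Put
$C=b\,C_A+(1-b)\nu\Id$, so that $Q(C)=1$, and let $t$ be a limit point of its
invariants as $d\to\infty$. Then $\ph=b\,\ph_A+(1-b)\psi$, where
$\ph_A(K)=\lim\Tr(C_AK(C))$.

For $\Theta=\tr(\xi y\eta y)$ we have
$$
\Theta(C)A_i=b\Bigl(q+\frac{1-q}d\Bigr)A_i,\qquad
\nu\Tr\Theta(C)^2=\Tr C^2\to0 .
$$
Thus $\ph_A((\Theta-bq)^2)=0$ while $z\Theta=0$. It follows that $\ph_A(z)=0$
and $\rho=1-b$. Therefore $t(\tr(y_1y_2y_1y_2))=qb^2$, and
$$
I(t)=-\tfrac12\log(1-b),\qquad\Phi(t)=\frac1{1-b},\qquad
W(t)^2=2-2\sqrt{1-b}.
$$
The commuting or anticommuting component contributes to the variance but not
to the determinant, just like the singular part of a measure in Szeg\H o's
theorem.

\subsection{The size of $\cT$}
Let $u_1,\dots,u_k$ be any self-adjoint unitary matrices, and let
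$\sigma_0,\dots,\sigma_k$ be diagonal matrices representing independent signs.
The matrices $1$, $1\otimes\sigma_j$ ($j\ge0$) and $u_j\otimes\sigma_0\sigma_j$
($j\ge1$) are orthonormal. List them as $A_0=1,A_1,\dots,A_d$.

Let $J$ be the adjacency operator of the path $A_0,\dots,A_d$. On their span
put $C=c(2+J)$, with $c>0$ small enough for admissibility. Then $A_a=p_a(C)1$
for polynomials $p_a$ that do not depend on the $u_j$. Moreover $C$ is itself
the open diagram $\tr(\xi y)\tr(y\eta)$. So every joint moment of the $u_j$ is
a fixed element of $\cP$ evaluated at $C$.

Thus $\cT$ encodes all matricial distributions of symmetries, and in view of
\cite{JNVWY} we do not expect a simple description of it. Our theorems show
that membership in $\cT$ is the only matricial information needed. Once $t$ is
known to lie in $\cT$, its entropy is read off from its moments by
\eqref{E-def}.

\subsection{A fixed number of matrices}
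Theorem \ref{T-unif} concerns suprema over tuples with given invariants. It
does not assert $\chi=\chi^*$ for an individual tuple, and it is consistent
with \cite{OA,J3}. For fixed $D$, the information $cN^2$ in Lemma \ref{L-pin}
has the same order as the entropy itself, and our argument does not decide
whether $\underline\chi=\chi$.

\appendix
\section{Proof of Lemma \ref{L-gauss}}

For a unit vector $v\in\mathbf C^N$, put $u_v=(D^{-1}\sum_i|X_iv|^2)^{1/2}$.
Then $\E u_v^2=\langle v,Q(\hat C)v\rangle$. Since $\|\cdot\|\le\sqrt
N\|\cdot\|_2$, the function $u_v$ is $\sqrt{M/(ND)}$-Lipschitz in the standard
Gaussian vector $NG$. The unit sphere has a $\theta$-net with at most
$(3/\theta)^{2N}$ points. On this net the maximum of $u_v$ is at least
$(1-\theta)\|Q(C_X)\|^{1/2}$. Gaussian concentration gives
$$
\mathbf P\Bigl((1-\theta)\|Q(C_X)\|^{1/2}>\|Q(\hat C)\|^{1/2}+x\Bigr)
\le(3/\theta)^{2N}e^{-NDx^2/(2M)}.
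$$
Choosing $\theta$ with $(1-\theta)\sqrt R>\sqrt{R'}$ proves (i). The same
estimate for a single matrix, with $\theta=1/2$ and
$\|A_i^2+Q(\nu\Sigma)\|\le2M$, proves (ii).

For (iii), expand $\pi(C_X)$ as an average over $(i_1,\dots,i_\ell)$. Expand
$\pi(\hat C)$ in the same way, using $\hat C=D^{-1}\sum_i\E(X_i\otimes X_i)$.
By independence, the terms with distinct indices agree in expectation. The
others form a fraction $O(1/D)$ and have bounded expectations by (ii). Hence
$\E\pi(C_X)=\pi(\hat C)+O(1/D)$. Since $|\pi|^2$ is also a closed diagram, the
same estimate holds for it, and (iii) follows. \qed

\end{document}
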